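\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A Short Proof that Stratonovich Signatures Determine Brownian Sample Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent\textbf{Abstract.} A theorem of Le Jan and Qian states that, in
dimension $d\geq 2$, the iterated Stratonovich integrals of Brownian motion
over $[0,1]$ generate the same complete $\sigma$-algebra as the path itself.
We prove it by elementary It\^{o} calculus. Explicit linear combinations of
the iterated integrals over $[0,t]$ converge to $t$, and integrating
polynomials in these clocks recovers the path together with its
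parametrization.
\end{quote}

\section{Introduction}

Let $W=(W^{1},\dots ,W^{d})$, $d\geq 2$, be a standard Brownian motion with
$W_{0}=0$ on a complete probability space $(\Omega ,\mathcal{F},P)$, equipped
with the augmented filtration of $W$. For a continuous semimartingale $H$, the
integrals of Stratonovich and It\^{o} are related by
\begin{equation}
\int_{0}^{t}H_{s}\circ dW_{s}^{j}=\int_{0}^{t}H_{s}\,dW_{s}^{j}
+\frac{1}{2}\langle H,W^{j}\rangle _{t}.  \label{strat}
\end{equation}
To each word in the letters $1,\dots ,d$, repetitions allowed, we attach a
process by setting $[\emptyset ]_{t}=1$ and
\begin{equation}
[j_{1}\cdots j_{n}]_{t}=\int_{0}^{t}[j_{1}\cdots j_{n-1}]_{s}\circ
dW_{s}^{j_{n}}.  \label{words}
\end{equation}
The signature retains the values of these processes at one terminal time,
which by scaling may be taken to be $1$.

\begin{definition}
The Stratonovich signatures of $W$ over $[0,1]$ are the random variables
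$[j_{1}\cdots j_{n}]_{1}$, where $n\geq 1$ and
$j_{1},\dots ,j_{n}\in \{1,\dots ,d\}$.
\end{definition}

The question whether iterated integrals determine a path goes back to
K.~T.~Chen \cite{Chen}, who treated piecewise regular curves. B.~Hambly and
T.~Lyons \cite{HL} showed that they determine a rectifiable curve up to
tree-like equivalence. The Brownian case is due to Y.~Le~Jan and Z.~Qian
\cite{LQ}. Their proof identifies the cells of a fine grid which the path
visits in succession, and rests on potential theory and on the existence of
exit densities for hypoelliptic diffusions. X.~Geng and Z.~Qian \cite{GQ}
carried the method over to diffusions. H.~Boedihardjo and X.~Geng \cite{BG1}
simplified it and, by means of rough paths and Malliavin calculus, obtained
uniqueness up to reparametrization for a class of Gaussian processes.

A second route passes through the extension of the Hambly--Lyons theorem to
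rough paths by H.~Boedihardjo, X.~Geng, T.~Lyons and D.~Yang \cite{BGLY}.
Recently W.~Schachermayer, J.~Teichmann and V.~Tissot-Daguette \cite{STT} gave
an elementary proof for rectifiable curves, and remarked that its harder half
applies to rough paths as well. To reach the Brownian theorem along this route
one must still lift $W$ to a rough path, exclude tree-like pieces, and recover
the parametrization; see \cite{BGLQ} and \cite{BG2}.

In this article we give a direct proof, which needs no grids, densities, rough
paths or trees. Its only inputs are the basic rules of stochastic calculus
(It\^{o}'s formula, It\^{o}'s isometry and Doob's inequality, see \cite{KS})
and the density of polynomials in $L^{2}[0,1]$.

Write $\mathcal{F}_{1}$ for the $\sigma$-algebra generated by
$\{W_{t}:t\leq 1\}$, and $\mathcal{G}_{1}$ for the one generated by the
signatures over $[0,1]$, both completed by the $P$-null sets.

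\begin{theorem}[Le Jan and Qian]
\label{th-main} We have $\mathcal{F}_{1}=\mathcal{G}_{1}$. Moreover, outside a
null set, two sample paths with the same signatures coincide at every time in
$[0,1]$.
\end{theorem}

In fact we exhibit each $W_{s}^{j}$ as an iterated limit of explicit finite
linear combinations of signatures; see (\ref{inverse}).

Let $\mathcal{A}$ be the space of finite linear combinations, with constant
real coefficients, of the processes $([u]_{t})_{0\leq t\leq 1}$, where $u$ is
any word, possibly empty. If $H\in \mathcal{A}$, then $H_{1}$ is
$\mathcal{G}_{1}$-measurable. The only algebra we need is the following form of
the classical shuffle identity \cite{Ree}.

\begin{lemma}
\label{lem-alg} If $H,K\in \mathcal{A}$ and $1\leq j\leq d$, then
$\int_{0}^{\cdot }H\circ dW^{j}$ and $HK$ belong to $\mathcal{A}$.
\end{lemma}

\begin{proof}
The first assertion is immediate from (\ref{words}). For words $u,v$ and
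letters $i,j$, the Stratonovich product rule gives
\begin{equation*}
[ui]_{t}[vj]_{t}=\int_{0}^{t}[u]_{s}[vj]_{s}\circ dW_{s}^{i}
+\int_{0}^{t}[ui]_{s}[v]_{s}\circ dW_{s}^{j}.
\end{equation*}
The second assertion follows by induction on the total length of the two
words, the case of an empty word being trivial.
\end{proof}

The idea of the proof is as follows. Let $X$ and $Y$ be two different
coordinates of $W$. If the process $t\mapsto t$ belonged to $\mathcal{A}$,
Lemma \ref{lem-alg} would give us all the moments $\int_{0}^{1}t^{k}dY_{t}$,
and hence $Y$. So we try to approximate time by elements of $\mathcal{A}$. For
a polynomial $p$, the double Stratonovich integral of $p(Y_{s}-Y_{r})$ against
$dX_{r}\,dX_{s}$ over $0<r<s<t$ belongs to $\mathcal{A}$. It is the sum of an
It\^{o} integral and the correction $\frac{1}{2}p(0)t$. If $p(0)=1$ and $p$ is
a narrow spike on the range of the increments of $Y$, the It\^{o} integral is
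small and only the correction remains.

Several ingredients have precedents. It is well known that a path is recovered
from its time moments once time is adjoined as a coordinate. Integrating
functions of the running signature is a key idea of \cite{BGLY}. Closest in
plan is the recent work of A.~Schell \cite{Schell}, who inverts the signature
of a rectifiable curve with polynomial clocks approximating the arclength of
the reduced path. The correction above is the trace term in the formula of
Y.~Z.~Hu and P.~A.~Meyer \cite{HM}, and kernels concentrating on the diagonal
are a familiar means of estimating quadratic variation, as in P.~Malliavin and
M.~E.~Mancino \cite{MM}. What we add is that the kernel may depend on
$Y_{s}-Y_{r}$ in place of $s-r$. This keeps the estimator inside $\mathcal{A}$
and yields the theorem at once.

\section{Two technical facts}

From now on we fix $j\in \{1,\dots ,d\}$, choose $i\neq j$, and write
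\begin{equation*}
X=W^{i},\qquad Y=W^{j}.
\end{equation*}
This is where $d\geq 2$ is needed. The processes $X$ and $Y$ are independent,
and $\langle X,Y\rangle =0$. Superscripts on $Y$ denote powers, and
$E\{\,\cdot \mid Y\}$ is the conditional expectation given the whole path of
$Y$.

The first fact is the usual continuity property of It\^{o}'s integral.

\begin{lemma}
\label{lem-cont} Let $B$ be a coordinate of $W$, and let $H^{(n)}$ be
continuous adapted processes such that
$\int_{0}^{1}(H_{t}^{(n)})^{2}dt\rightarrow 0$ in probability. Then
$\sup_{t\leq 1}|\int_{0}^{t}H_{s}^{(n)}dB_{s}|\rightarrow 0$ in probability.
\end{lemma}

\begin{proof}
Stop the stochastic integral when $\int_{0}^{t}(H_{s}^{(n)})^{2}ds$ reaches
$\delta >0$. Doob's inequality and It\^{o}'s isometry then give
\begin{equation*}
P\Big\{ \sup_{t\leq 1}\Big| \int_{0}^{t}H_{s}^{(n)}dB_{s}\Big| >\varepsilon
\Big\} \leq \frac{\delta }{\varepsilon ^{2}}
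+P\Big\{ \int_{0}^{1}(H_{t}^{(n)})^{2}dt\geq \delta \Big\} .
\end{equation*}
Let $n\rightarrow \infty$ and then $\delta \downarrow 0$.
\end{proof}

For a real polynomial $p$, expand $p(y-z)=\sum_{a,b}c_{ab}y^{a}z^{b}$ and
define the continuous semimartingale
\begin{equation}
U_{t}=\sum_{a,b}c_{ab}\,Y_{t}^{a}\,I_{b}(t),\qquad \text{where }
I_{b}(t)=\int_{0}^{t}Y_{s}^{b}\,dX_{s}.  \label{def-U}
\end{equation}
This finite sum is the meaning we give to
$\int_{0}^{t}p(Y_{t}-Y_{s})\,dX_{s}$, so no anticipating integral is involved.

\begin{lemma}
\label{lem-U} The process $U$ belongs to $\mathcal{A}$, and
\begin{equation}
\langle U,X\rangle _{t}=p(0)\,t,\qquad
E\{(U_{t})^{2}\mid Y\}=\int_{0}^{t}p(Y_{t}-Y_{s})^{2}ds.  \label{prop-U}
\end{equation}
\end{lemma}

\begin{proof}
Every power of $Y$ has zero bracket with $X$. Hence
$I_{b}=\int_{0}^{\cdot }Y^{b}\circ dX$ by (\ref{strat}). Since
$Y=[j]\in \mathcal{A}$, Lemma \ref{lem-alg} shows that $U\in \mathcal{A}$.
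By the product rule,
$d\langle Y^{a}I_{b},X\rangle _{t}=Y_{t}^{a+b}dt$, and therefore
\begin{equation*}
d\langle U,X\rangle _{t}=\sum_{a,b}c_{ab}Y_{t}^{a+b}\,dt
=p(Y_{t}-Y_{t})\,dt=p(0)\,dt.
\end{equation*}
Finally, given $Y$, the process $X$ is still a Brownian motion and the
$I_{b}(t)$ are Wiener integrals. For fixed $t$, by linearity, $U_{t}$ is then
the Wiener integral of the function $s\mapsto p(Y_{t}-Y_{s})$ on $[0,t]$. The
isometry gives the second identity.
\end{proof}

\section{Constructing approximations to the running time}

For $n\geq 1$ let
\begin{equation*}
p_{n}(y)=\Big( 1-\frac{y^{2}}{n}\Big) ^{n^{2}}.
\end{equation*}
Since $0\leq 1-x\leq e^{-x}$ for $x\in [0,1]$, we have
\begin{equation}
p_{n}(0)=1,\qquad 0\leq p_{n}(y)\leq e^{-ny^{2}}\quad \text{for }
|y|\leq \sqrt{n}.  \label{spike}
\end{equation}
Let $U^{(n)}$ be the process (\ref{def-U}) with $p=p_{n}$, and define the
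$n$-th \emph{clock} by
\begin{equation*}
C_{t}^{(n)}=2\int_{0}^{t}U_{s}^{(n)}\circ dX_{s}.
\end{equation*}

\begin{lemma}
\label{lem-clock} We have $C^{(n)}\in \mathcal{A}$ and
$\langle C^{(n)},Y\rangle =0$. Moreover,
$\sup_{t\leq 1}|C_{t}^{(n)}-t|\rightarrow 0$ in probability as
$n\rightarrow \infty$.
\end{lemma}

\begin{proof}
Lemmas \ref{lem-U} and \ref{lem-alg} give $C^{(n)}\in \mathcal{A}$. By
(\ref{strat}) and the first identity in (\ref{prop-U}),
\begin{equation}
C_{t}^{(n)}=t+2\int_{0}^{t}U_{s}^{(n)}dX_{s},  \label{clock}
\end{equation}
so that $\langle C^{(n)},Y\rangle =0$.

The event $A_{n}=\{\sup_{t\leq 1}|Y_{t}|\leq \sqrt{n}/2\}$ depends only on $Y$,
and $P(A_{n})\rightarrow 1$. On $A_{n}$, the bound (\ref{spike}) applies to
every increment of $Y$ in $[0,1]$. The second identity in (\ref{prop-U})
therefore gives, for $t\leq 1$,
\begin{equation*}
E\big\{ 1_{A_{n}}(U_{t}^{(n)})^{2}\big\}
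\leq \int_{0}^{t}E\,e^{-2n(Y_{t}-Y_{s})^{2}}ds
=\int_{0}^{t}\frac{ds}{\sqrt{1+4n(t-s)}}\leq \frac{1}{\sqrt{n}}.
\end{equation*}
By Markov's inequality, for every $\delta >0$,
\begin{equation*}
P\Big\{ \int_{0}^{1}(U_{t}^{(n)})^{2}dt\geq \delta \Big\}
\leq 1-P(A_{n})+\frac{1}{\delta \sqrt{n}}\longrightarrow 0.
\end{equation*}
Now apply Lemma \ref{lem-cont} to the integral in (\ref{clock}).
\end{proof}

\section{Proof of Theorem \protect\ref{th-main}: using the clocks}

The processes (\ref{words}) are adapted, so
$\mathcal{G}_{1}\subset \mathcal{F}_{1}$. For the converse, note that
$\mathcal{G}_{1}$-measurability is preserved under limits in probability,
because $\mathcal{G}_{1}$ contains the null sets.

Let $q$ be a polynomial. By Lemmas \ref{lem-clock} and \ref{lem-alg}, the
random variable $\int_{0}^{1}q(C_{t}^{(n)})\circ dY_{t}$ is a finite linear
combination of signatures over $[0,1]$. It equals the corresponding It\^{o}
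integral, since
\begin{equation*}
d\langle q(C^{(n)}),Y\rangle =q^{\prime }(C^{(n)})\,d\langle C^{(n)},Y\rangle
=0.
\end{equation*}
As $q$ is Lipschitz on $[-1,2]$, Lemma \ref{lem-clock} also implies that
$\sup_{t\leq 1}|q(C_{t}^{(n)})-q(t)|\rightarrow 0$ in probability. Hence, by
Lemma \ref{lem-cont},
\begin{equation}
\int_{0}^{1}q(C_{t}^{(n)})\circ dY_{t}=\int_{0}^{1}q(C_{t}^{(n)})\,dY_{t}
\longrightarrow \int_{0}^{1}q(t)\,dY_{t}\quad \text{in probability.}
\label{moments}
\end{equation}

Let $q_{0},q_{1},\dots$ be an orthonormal basis of $L^{2}[0,1]$ consisting of
polynomials, for instance the normalized Legendre polynomials of this
interval. For $s\in [0,1]$, expand $1_{[0,s]}$ in this basis and integrate
against $Y=W^{j}$. By It\^{o}'s isometry and (\ref{moments}),
\begin{equation}
W_{s}^{j}=\sum_{k=0}^{\infty }\Big( \int_{0}^{s}q_{k}(r)\,dr\Big)
\lim_{n\rightarrow \infty }\int_{0}^{1}q_{k}(C_{t}^{(n)})\circ dW_{t}^{j},
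\label{inverse}
\end{equation}
where each limit is in probability and the series converges in $L^{2}(P)$.
Thus $W_{s}^{j}$ is $\mathcal{G}_{1}$-measurable. Since $j$ and $s$ were
arbitrary, $\mathcal{F}_{1}=\mathcal{G}_{1}$.

For the assertion about sample paths, fix any versions of the signatures.
Convergence in probability is metrizable, so by (\ref{inverse}) each
$W_{s}^{j}$ is the limit in probability of a single sequence of finite linear
combinations of signatures, with deterministic coefficients. Along a
subsequence the convergence is almost sure. Let $\mathcal{N}$ be the union of
the exceptional null sets over all $j$ and all rational $s\in [0,1]$. Two
sample paths outside $\mathcal{N}$ with the same signatures agree at all
rational times in $[0,1]$, and by continuity at all times in $[0,1]$. This
completes the proof.

\begin{thebibliography}{99}

\bibitem{BG1} H. Boedihardjo and X. Geng, \emph{The uniqueness of signature
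problem in the non-Markov setting}, Stochastic Process. Appl. \textbf{125}
(2015), 4674--4701.

\bibitem{BG2} H. Boedihardjo and X. Geng, \emph{Tail asymptotics of the
Brownian signature}, Trans. Amer. Math. Soc. \textbf{372} (2019), 585--614.

\bibitem{BGLQ} H. Boedihardjo, X. Geng, X. Liu and Z. Qian, \emph{A quasi-sure
non-degeneracy property for the Brownian rough path}, Potential Anal.
\textbf{51} (2019), 1--21.

\bibitem{BGLY} H. Boedihardjo, X. Geng, T. Lyons and D. Yang, \emph{The
signature of a rough path: uniqueness}, Adv. Math. \textbf{293} (2016),
720--737.

\bibitem{Chen} K. T. Chen, \emph{Integration of paths: a faithful
representation of paths by noncommutative formal power series}, Trans. Amer.
Math. Soc. \textbf{89} (1958), 395--407.

\bibitem{GQ} X. Geng and Z. Qian, \emph{On an inversion theorem for
Stratonovich's signatures of multidimensional diffusion paths}, Ann. Inst.
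Henri Poincar\'{e} Probab. Stat. \textbf{52} (2016), 429--447.

\bibitem{HL} B. Hambly and T. Lyons, \emph{Uniqueness for the signature of a
path of bounded variation and the reduced path group}, Ann. of Math. (2)
\textbf{171} (2010), 109--167.

\bibitem{HM} Y. Z. Hu and P. A. Meyer, \emph{Sur les int\'{e}grales multiples
de Stratonovitch}, S\'{e}minaire de Probabilit\'{e}s XXII, Lecture Notes in
Math. 1321, Springer, 1988, 72--81.

\bibitem{KS} I. Karatzas and S. E. Shreve, \emph{Brownian Motion and
Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem{LQ} Y. Le Jan and Z. Qian, \emph{Stratonovich's signatures of
Brownian motion determine Brownian sample paths}, Probab. Theory Related
Fields \textbf{157} (2013), 209--223; arXiv:1102.3601.

\bibitem{MM} P. Malliavin and M. E. Mancino, \emph{A Fourier transform method
for nonparametric estimation of multivariate volatility}, Ann. Statist.
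\textbf{37} (2009), 1983--2010.

\bibitem{Ree} R. Ree, \emph{Lie elements and an algebra associated with
shuffles}, Ann. of Math. (2) \textbf{68} (1958), 210--220.

\bibitem{STT} W. Schachermayer, J. Teichmann and V. Tissot-Daguette, \emph{An
elementary proof of the Hambly--Lyons uniqueness theorem}, preprint (2026),
arXiv:2609.12283.

\bibitem{Schell} A. Schell, \emph{The path signature as a vector measure},
preprint (2026), arXiv:2612.48865.

\end{thebibliography}

\end{document}
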